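\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\ads}{\mathrm{AdS}_5\times\mathrm S^5}
\newcommand{\fp}[1]{\big[\!\big[#1\big]\!\big]}

\begin{document}

\title{Analytic Construction of Small Localised $\bf AdS_5\times S^5$ Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $\ads$ black holes with $\mathrm S^8$ horizons in an expansion in $\epsilon$, the horizon radius in AdS units. Beyond the flat space limit, these solutions were known only numerically. We solve for the backreaction of the five-form and obtain the energy as a function of the entropy through relative order $\epsilon^4$. To the same order, we find the expectation values of the whole tower of chiral primaries that condense in $\mathcal N=4$ super Yang-Mills. The first correction to the entropy scales as $E^{2/7}$, replacing the fitted power $E^{0.19}$, and its coefficient is a ratio of Gamma functions. With no free parameters, our equation of state agrees with the published fit to the numerical entropy to $0.3\%$.
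\end{abstract}

\maketitle

{\bf 1.~Introduction --} Gauge/gravity duality \cite{adscft} relates the density of states of strongly coupled $SU(N)$ $\mathcal N=4$ super Yang-Mills (SYM) on a three-sphere of radius $L$ to black holes in global $\ads$. When $\mathcal E\equiv EL/N^2$ is small and fixed at large $N$, the relevant black hole is expected to sit at a point of the $\mathrm S^5$ \cite{early}. It breaks the R-symmetry from $SO(6)$ to $SO(5)$.

Dias, Santos and Way \cite{DSW} found these black holes numerically. They fitted the entropy, extrapolated a first order transition to $\mathrm{AdS}_5$-Schwarzschild$\times\mathrm S^5$ at $\mathcal E\approx0.225$, and extracted the lowest of an infinite tower of scalar condensates. Related branches and the phase diagram are studied in \cite{lumpy,Yaffe} and reviewed in \cite{AFM}. Much less is known analytically. Horowitz and Hubeny \cite{HH} showed that ten-dimensional Schwarzschild ($\mathrm{Schw}_{10}$) supports a static test five-form with the right asymptotics. To our knowledge, neither its backreaction nor any correction to the $\mathrm{Schw}_{10}$ thermodynamics has been derived.

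Here we compute this backreaction, the first two corrections to the equation of state, and the condensates of all single-trace chiral primaries to the same order. We use matched asymptotic expansions and the worldline reasoning developed for black holes on a circle \cite{caged}. As in those works, the result is an asymptotic expansion whose convergence is not addressed.

{\bf 2.~Perturbative Construction --} We look for static solutions with $SO(4)\times SO(5)$ symmetry. Write the self-dual five-form as a multiple of $G+\star G$, where $G=\dd C$ and $C$ is proportional to the volume form of the $S^4$. The type IIB equations become
\begin{equation}\label{eom}
R_{MN}=\Sigma_{MN}\equiv\frac1{48}G_{MPQRS}G_N{}^{PQRS}-\frac14g_{MN}|G|^2\,,\qquad \dd\star G=0\,,
\end{equation}
with $|G|^2=G^2/5!$. In Euclidean time $\tau$, they follow from the Lagrangian $-\sqrt g\,(R-\frac12|G|^2)$. On $\ads$ we have $|G|=B\equiv4/L$, and Newton's constant is $G_{10}=\pi^4L^8/2N^2$.

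Define $r_h$ by setting the horizon area to $\Omega_8r_h^8$, where $\Omega_8=32\pi^4/105$, and let $\epsilon=r_h/L$. We use units with $r_h=1$ and write
\begin{equation}
x=r^{-7},\qquad f=1-x\,,\qquad D=r\partial_r\,,\qquad\kappa=4\epsilon^2 .
\end{equation}
The unit $S^8$ has metric $\gamma=\dd\theta^2+\cos^2\!\theta\,\dd\Omega_3^2+\sin^2\!\theta\,\dd\Omega_4^2$.

In the near zone $r\ll L$ we expand about $\mathrm{Schw}_{10}$. The potential $C=C_1+C_3+\ldots$ appears at odd orders in $\epsilon$, and the first metric correction $h$ at second order. In the overlap region $r_h\ll r\ll L$, the fields are sums of terms $(r/L)^p(r_h/r)^j$. We call $j$ the \emph{weight}. The far zone differs from $\ads$ only at order $r_h^7$. Matching therefore requires that the terms of weight zero reproduce $\ads$ and that there be no other terms with $j<7$.

At first order,
\begin{equation}\label{first}
C_1=\tfrac15B\,r^5v(r)\sin^5\!\theta\;\mathrm{vol}(S^4)\,,\qquad Dv=5(w-v)\,,\qquad(D+4)(fw)=4v\,.
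\end{equation}
These are the equations that were integrated numerically in \cite{HH}. Like other static $p$-form equations on this background \cite{pform}, they are hypergeometric. The regular solution with $v\to1$ at large $r$ is
\begin{equation}
v=v_h\,{}_2F_1\!\left(-\tfrac57,\tfrac37;1;f\right),\qquad w=\tfrac47v_h\,{}_2F_1\!\left(\tfrac27,\tfrac37;2;f\right),\qquad v_h=\frac{\Gamma(\frac{12}7)\Gamma(\frac47)}{\Gamma(\frac97)}\,.
\end{equation}
The connection formula at $f=1$ gives
\begin{equation}\label{k}
v=1+\frac{15}{14r^7}+\frac k{r^9}+O(r^{-14})\,,\qquad k=-\frac{175}{36}\frac{\Gamma(\frac57)^2\,\Gamma(\frac47)}{\Gamma(\frac27)^2\,\Gamma(\frac37)}\approx-0.601639\,.
\end{equation}

At second order, the source is built from
\begin{equation}
U=r^2fw^2,\qquad V=r^2v^2,\qquad J=r^2vw\,.
\end{equation}
It contains only three harmonics on $S^8$: a constant, the $\ell=2$ scalar $Y=\sin^2\!\theta-\frac59$, and an $\ell=2$ transverse traceless tensor $Q$. The eigenvalues of $Q$ along $\theta$, $S^3$ and $S^4$ are $-3$, $5-8\sin^2\!\theta$ and $6\sin^2\!\theta-3$. In Regge-Wheeler gauge we can then take
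\begin{equation}\label{ansatz}
\dd s^2=f\big[1+2\kappa(\nu_0+\nu Y)\big]\dd\tau^2+\big[1+2\kappa(\lambda_0+\lambda Y)\big]\frac{\dd r^2}f+r^2\Big[(1+2\kappa\mu Y)\,\gamma+\tfrac27\kappa\,\varphi\,Q\Big].
\end{equation}

All six radial functions follow from a single inhomogeneous equation,
\begin{equation}\label{master}
\mathcal L\varphi=V-U\,,\qquad\mathcal L\equiv fD^2+7D-18\,.
\end{equation}
Its regular homogeneous solution is known from the study of tidal Love numbers \cite{love}:
\begin{equation}
\Pi=\frac{\Gamma(\frac97)^2}{\Gamma(\frac{11}7)}\,r^2\,{}_2F_1\!\left(-\tfrac27,-\tfrac27;1;f\right)=r^2-\frac1{7r^5}+\frac{k_2}{r^9}+\ldots,\qquad k_2=\frac{\Gamma(\frac97)^2\,\Gamma(-\frac{11}7)}{\Gamma(\frac{11}7)\,\Gamma(-\frac27)^2}\approx0.104932\,.
\end{equation}
Since $\ads$ is conformally flat, $\varphi$ must have no $r^2$ term. This selects a unique regular solution,
\begin{equation}\label{eta}
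\varphi=-\frac1{7r^5}-\frac k{5r^7}+\frac\eta{r^9}+\ldots,\qquad\eta=\frac1{11}\fp{\Pi\,(U-V)}\,,\qquad\fp{\,\cdot\,}\equiv\mathrm{f.p.}\!\int_1^\infty(\,\cdot\,)\,r^6\dd r\,.
\end{equation}
The value of $\eta$ follows from Green's identity for $\mathcal L$. The finite part (f.p.) discards powers of the upper cutoff. None of our integrals has a logarithmic divergence.

The remaining functions are (see Appendix)
\begin{subequations}\label{sol}
\begin{align}
\lambda_0&=\tfrac1{72}J\,,\qquad\nu_0=-\lambda_0+\tfrac1{252}\Big[r^7(4V+fJ-5fU)-5U-\tfrac{81}5k\Big],\label{sol0}\\
\nu&=-\tfrac14(fD+4x-1)\psi-\tfrac1{10}(U-V)-\tfrac25xJ\,,\label{solnu}\\
\mu&=\tfrac17(\chi-\nu)\,,\qquad\lambda=-\tfrac17(\nu+6\chi+4U+3V)\,,\label{solmu}\\
\chi&=x\psi-\tfrac1{10}(U+V)-\tfrac25(1+f)J\,,\label{solchi}\\
\psi&=2D\varphi+\tfrac14D\Pi-\tfrac25(\zeta+U-J)\,,\qquad\zeta=r^7(fU-2fJ+V)\,.\label{solpsi}
\end{align}
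\end{subequations}
They are analytic at $r=1$. Because $7J(1)=4V(1)$, they obey $\nu(1)=\lambda(1)$, so the horizon is regular. At large $r$ we find $\nu\to-r^2/8$, which matches $g_{\tau\tau}\simeq1+r^2\cos^2\!\theta/L^2$ in $\ads$. The coefficient of $r^{-9}$ in $\nu$ is the quadrupole moment induced on the black hole,
\begin{equation}\label{q}
q=-45\eta-\tfrac{45}8k_2-\tfrac{81}{25}k^2 .
\end{equation}

{\bf 3.~Results --} The action is stationary on solutions, so the second order metric determines the energy through fourth order. We show in the Appendix that
\begin{equation}\label{eos}
\frac S{N^2}=\frac{16}{105}\,\epsilon^8,\qquad\frac{EL}{N^2}=\frac{32}{105\pi}\,\epsilon^7\Big[1+\alpha\,\epsilon^2+\beta\,\epsilon^4+O(\epsilon^6)\Big],
\end{equation}
where $E$ is measured from the vacuum and
\begin{subequations}
\begin{align}
\alpha&=-\frac k5=\frac{35}{36}\frac{\Gamma(\frac57)^2\,\Gamma(\frac47)}{\Gamma(\frac27)^2\,\Gamma(\frac37)}\approx0.120328\,,\label{alpha}\\
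\beta&=-\frac5{81}\fp{UJ}-\frac{80}{77}\fp{\varphi\,(U-V)}+\frac{80}{6237}\Big(\fp Z+11q\Big),\label{beta}\\
Z&=4f(U-J)\psi+\tfrac15\big[13U^2+36UV+7V^2-4(6+x)JU-32fJV\big].
\end{align}
\end{subequations}
These expressions are exact. Evaluating the integrals (see Appendix) gives
\begin{equation}
\eta\approx-0.02856\,,\qquad q\approx-0.4779\,,\qquad\beta\approx-0.05765\,.
\end{equation}

The first law gives the temperature
\begin{equation}\label{T}
TL=\frac7{4\pi\epsilon}\Big[1+\tfrac97\alpha\,\epsilon^2+\tfrac{11}7\beta\,\epsilon^4+O(\epsilon^6)\Big].
\end{equation}
This provides an independent check of $\alpha$. The surface gravity of \eqref{ansatz} receives the relative correction $\kappa(\nu_0-\lambda_0)|_{r=1}=-\frac9{35}k\epsilon^2$, in exact agreement with \eqref{T}.

Eliminating $\epsilon$ from \eqref{eos}, we obtain
\begin{equation}\label{SE}
S=S_0\Big[1-0.26782\,\mathcal E^{2/7}+0.335\,\mathcal E^{4/7}+O(\mathcal E^{6/7})\Big],\qquad\frac{S_0}{N^2}=\frac{105^{1/7}\pi^{8/7}}{2^{12/7}}\,\mathcal E^{8/7}.
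\end{equation}
The numerical data of \cite{DSW} were fitted by $S/S_0=1-0.12688\,\mathcal E^{a}+0.187541\,\mathcal E^{a+1}$ with $a=0.190576$. (The fit is labelled $\Delta S$ there, but its leading term and its value at the transition identify it as $S$.) Equation \eqref{SE} shows that this $a$ is only an effective exponent, and that the true one is $2/7$.

Table~\ref{tab:S} compares \eqref{eos} with the fit. The $\mathrm{Schw}_{10}$ entropy $S_0$ is off by up to $7.5\%$, while the fourth order result agrees to $0.3\%$. At the onset of the Gregory-Laflamme instability, $\mathcal E\approx0.1735$, the numerical solution has $\pi TL\approx1.7098$ \cite{Yaffe}. Successive truncations of \eqref{eos} and \eqref{T} give $1.61$, $1.93$ and $1.718$.

\begin{table}[ht]
\begin{tabular}{l|cccccc}
$\mathcal E$&0.001&0.01&0.05&0.10&0.15&0.20\\\hline
Eq.~\eqref{eos} through $\epsilon^2$&0.964&0.934&0.900&0.881&0.868&0.859\\
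Eq.~\eqref{eos} through $\epsilon^4$&0.969&0.949&0.936&0.933&0.933&0.934\\
Fit of \cite{DSW}&0.966&0.948&0.934&0.930&0.931&0.934
\end{tabular}
\caption{The ratio $S/S_0$ as a function of energy.}\label{tab:S}
\end{table}

The competing $\mathrm{AdS}_5$-Schwarzschild$\times\mathrm S^5$ phase has $S=\pi N^2\rho^3$ and $\mathcal E=\frac34\rho^2(1+\rho^2)$. At equal entropy its energy always exceeds that of $\mathrm{Schw}_{10}$, the smallest ratio being $1.019$ at $\rho^2=5/11$. The flat space approximation therefore has no transition. The fourth order curve \eqref{eos} first crosses this phase at $\{\mathcal E,S/N^2\}\approx\{0.223,0.369\}$, close to the extrapolated $\{0.225,0.374\}$ of \cite{DSW}. This estimate is not controlled, since $\epsilon^2\approx1.25$ there. Truncating \eqref{SE} instead of \eqref{eos} raises $S$ by $3\%$ and removes the crossing.

We now turn to the order parameters. For each $n\ge2$, let $\mathcal O_n\propto c_{i_1\ldots i_n}\mathrm{Tr}\,X^{i_1}\cdots X^{i_n}$ be the $SO(5)$-invariant chiral primary of dimension $n$. We normalise its two-point function to one, so our $\mathcal O_2$ differs from that of \cite{DSW} by a constant factor. Then
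\begin{subequations}\label{vev}
\begin{align}
L^n\langle\mathcal O_n\rangle&=\frac{4N}{105\pi}\sqrt{\frac{n(n+2)(n+3)}6}\;\frac{\Gamma(n/2)^2}{\Gamma(n-1)}\;\epsilon^7\,\mathcal F_n\,,\\
\mathcal F_n&=1-(2n+1)\alpha\,\epsilon^2+\Big\{\tfrac8{63}n\big[(n+4)q-3(2n+1)\eta\big]-(4n+3)\beta\Big\}\epsilon^4+O(\epsilon^6)\,,\label{Fn}
\end{align}
\end{subequations}
at fixed $n$. The $\epsilon^4$ coefficient is approximately $0.173-0.001n-0.039n^2$. Every operator in the tower condenses, and each condensate is linear in the energy at low energies. For example, $L^2\langle\mathcal O_2\rangle\to\sqrt{5/48}\,EL/N$. The leading term is that of a point particle, as in the geodesic approximation to heavy-heavy-light correlators \cite{HHL}. The corrections resolve the size and shape of the horizon.

{\bf 4.~Discussion --} We have obtained the thermodynamics and the chiral primary condensates of small localised black holes through next-to-next-to-leading order. The first correction is the energy needed to polarise the black hole in the background five-form. The second comes from the gravitational field of the distorted flux and from the induced quadrupole moments. Equations \eqref{eos} and \eqref{vev} give explicit coefficients that a microscopic description of this phase of SYM must reproduce.

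We have not compared \eqref{vev} with the numerical curve for $\langle\mathcal O_2\rangle$, which is not tabulated in \cite{DSW}. That comparison would test $q$ and $\eta$ in a combination different from \eqref{beta}. The condensates with $n\ge3$ could be read off from the same numerical solutions.

The next term in \eqref{eos}, of relative order $\epsilon^6$, requires $C_3$. The interaction of the black hole with its own far field enters at relative order $\epsilon^7$. Both would be needed to judge how much of the agreement near the transition is accidental. The method should also extend to $\mathrm{AdS}_4\times\mathrm S^7$ and $\mathrm{AdS}_7\times\mathrm S^4$, whose test field equations are given in \cite{HH}.

\begin{center}{\Large\bf Appendix}\end{center}
\appendix

\section{Second Order Equations}
Equation \eqref{first} implies
\begin{equation}\label{rules}
DU=U+8J-7U/f\,,\qquad DV=10J-8V\,,\qquad(D+7)(fJ)=5U+4V\,.
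\end{equation}
The radial identities below follow from these rules and $Df=7x$. In an orthonormal frame and in units of $\kappa/r^2$, the source is
\begin{gather}
\Sigma_{\tau\tau}=-U\sin^2\!\theta-V\cos^2\!\theta\,,\qquad\Sigma_{rr}=U\sin^2\!\theta-V\cos^2\!\theta\,,\qquad\Sigma_{r\theta}=\sqrt f\,J\,\partial_\theta Y\,,\nonumber\\
\Sigma_{ab}=\tfrac14V\cos^2\!\theta\,\gamma_{ab}+\tfrac17(4U+3V)\big(\nabla_a\nabla_b+\tfrac94\gamma_{ab}\big)Y+\tfrac17(U-V)\,Q_{ab}\,.\label{source}
\end{gather}
It is traceless, so it also equals the Einstein tensor. The averages of $\sin^2\!\theta$, $Y^2$ and $Q_{ab}Q^{ab}$ over $S^8$ are $5/9$, $40/891$ and $280/11$. Unsourced harmonics that are regular on the horizon grow faster than $r^2$, and are excluded by matching.

Tensor perturbations of $\mathrm{Schw}_{10}$ are governed by the massless scalar operator \cite{KI}. This gives \eqref{master}.

For $\ell=0$, the $\tau\tau$ Einstein equation and its difference with the $rr$ equation read
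\begin{equation}\label{l0}
8(D+7)(f\lambda_0)=\tfrac19(5U+4V)\,,\qquad8fD(\nu_0+\lambda_0)=\tfrac{10}9U\,.
\end{equation}
These are solved by \eqref{sol0}, since $D[r^7(4V+fJ-5fU)]=5(U+8J)$. One integration constant keeps the horizon at $r=1$. The other removes the $r^0$ term of $\nu_0$, which would have weight 2.

For the $\ell=2$ scalar, the traceless angular, $r\theta$ and $rr$ Einstein equations are
\begin{subequations}
\begin{align}
\nu+\lambda+6\mu&=-\tfrac17(4U+3V)\,,\label{e1}\\
D\nu+7D\mu+\frac{7x}{2f}(\nu-\lambda)-\nu-7\lambda&=-J\,,\label{e2}\\
8fD\nu+28(1+f)D\mu-18\nu-56\lambda-70\mu&=U+V\,.\label{e3}
\end{align}
\end{subequations}
The other components follow from the Bianchi identity. Set $\chi=\nu+7\mu$. Then \eqref{e1} gives \eqref{solmu}, while \eqref{e2} and \eqref{e3} become
\begin{align}
-4x\nu&=(fD+6-3x)\chi+fJ+\tfrac12(1+f)(4U+3V)\,,\label{nuchi}\\
\mathcal L_\chi\chi&=-\big[16+\tfrac12(1+f)D\big](4U+3V)\,,\qquad\mathcal L_\chi\equiv fD^2+7(3-x)D+80\,.\label{chieq}
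\end{align}
From \eqref{rules},
\begin{align*}
\mathcal L_\chi U&=(22+8f)U+32V+64fJ\,,&\mathcal L_\chi V&=50U+8(1+f)V+(70-10f)J\,,\\
\mathcal L_\chi J&=(75-35/f)U+24V+62J\,,&\mathcal L_\chi(fJ)&=(35+5f)U+(56-32f)V+62fJ\,.
\end{align*}
The substitution \eqref{solchi} therefore turns \eqref{nuchi} into \eqref{solnu}, and \eqref{chieq} into
\begin{equation}\label{psieq}
\mathcal L_\psi\psi=-\tfrac45(U-J)\,,\qquad\mathcal L_\psi\equiv fD^2+7(1+x)D-18\,.
\end{equation}
Finally, we have
\begin{equation}
\mathcal L_\psi D=D\mathcal L\,,\qquad(D+9)\zeta=-10(U-J)\,,\qquad\mathcal L_\psi(\zeta+U-J)=2(U-J)-5D(U-V)\,.
\end{equation}
Hence \eqref{solpsi} solves \eqref{psieq}. The coefficient of $D\Pi$ is fixed by $\nu\to-r^2/8$.

The functions $U$, $V$ and $J$ have no $r^{-9}$ term, while $\zeta=r^9(fw-v)^2$ contains $\frac{81}{25}k^2r^{-9}$. The coefficient of $r^{-9}$ in $\nu$ is thus $5/2$ times that in $\psi$, which gives \eqref{q}.

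\section{Energy from the Near Zone}
We first derive a formula for the change in energy when the background is varied. Cut the spacetime along a tube $r=R$ in the overlap region. Let $\Phi$ denote the induced metric and four-form on the tube, and $\pi$ their radial momenta.

Let $H_{\rm out}[\Phi]$ and $H_0[\Phi]$ be the on-shell actions per unit time of the exterior and of a smooth interior. Let $H_S[\Phi]$ be that of an interior containing a horizon, Legendre transformed to fixed entropy $S$. The total energy is the stationary value of $H_{\rm out}+H_S$, and the background $\bar\Phi$ is the stationary point of $H_{\rm out}+H_0$. The latter is nondegenerate up to gauge transformations, because all normal modes of $\ads$ have nonzero frequency \cite{KRvN}. Since $H_S-H_0=O(r_h^7)$, the energy above the background is
\begin{equation}\label{EH}
E=(H_S-H_0)[\bar\Phi]+O(r_h^{14})\,.
\end{equation}

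Now vary $\bar\Phi$ among smooth static solutions, so that $16\pi G_{10}\,\delta E=\oint(\pi_S-\pi_0)\,\delta\bar\Phi$. Let $\Delta\Phi$ and $\Delta\pi$ be the differences between the black hole solution and the background. To the accuracy of \eqref{EH}, we have $\Delta\pi=\pi_S-\pi_0+\mathcal H\Delta\Phi$ and $\delta\bar\pi=\mathcal H\,\delta\bar\Phi$, where $\mathcal H$ is the Hessian of $16\pi G_{10}H_0$. Since $\mathcal H$ is symmetric, $\mathcal M\equiv16\pi G_{10}E/\Omega_8$ obeys
\begin{equation}\label{key}
\delta\mathcal M=\omega(\delta\bar\Phi,\Delta\Phi)\equiv\frac1{\Omega_8}\oint\big(\delta\bar\Phi\,\Delta\pi-\Delta\Phi\,\delta\bar\pi\big)\,.
\end{equation}
This symplectic product is gauge invariant and independent of $R$, so only its $R^0$ terms are needed.

The scale $L$ is an integration constant of \eqref{eom} and enters \eqref{EH} only through $\bar\Phi$. We may therefore take $\delta=B\partial_B$, holding $G_{10}$ and $S$ fixed and keeping $g_{\tau\tau}=1$ at the centre of the background. With $\mathcal M=8(1+\alpha\epsilon^2+\beta\epsilon^4)$, the left side of \eqref{key} is $16\alpha\epsilon^2+32\beta\epsilon^4$. On the right side, a term of order $\epsilon^p$ and weight $j$ scales as $R^{7+p-j}$, so only $j=7+p$ contributes.

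Below weight 13, $\mathrm{Schw}_{10}$ contains the weights $\{0,7\}$, $C_1$ contains $\{0,7,9\}$, and $h$ contains $\{0,7,9,11\}$. The potential $C_3$ also contains only $\{0,7,9,11\}$, since its source has these weights and its decaying homogeneous solutions have weights $11,13,\ldots$

At order $\epsilon^2$, only the $k$ term of \eqref{k} contributes:
\begin{equation}
16\alpha\epsilon^2=\frac59\Big(\frac B5\Big)^2k\,\big(r^5\partial_rr^{-4}-r^{-4}\partial_rr^5\big)=-\frac{16}5k\epsilon^2 .
\end{equation}
This is \eqref{alpha}.

At order $\epsilon^4$ there are two contributions. The first pairs the background potential with the weight 11 part of $C_3$ and of its momentum. It can be found without solving for $C_3$. Wedge the equation $\dd(\star\,\dd C_3+\delta_h{\star}\;\dd C_1)=0$ with $C_1$ and integrate by parts twice. The horizon term vanishes with $f$. The $R^0$ term on the tube is exactly the required pairing, because 11 is not a sum of nonzero weights. Using $\delta_h(\sqrt g|G|^2)=-2\sqrt g\,h^{MN}\Sigma_{MN}$ and \eqref{source}, the pairing equals $-4\kappa^2I$, where
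\begin{equation}\label{I}
I=\fp{\tfrac{10}9\lambda_0U-\tfrac19(\nu_0+\lambda_0)(5U+4V)}+\tfrac{40}{77}\fp{\varphi(U-V)}+\tfrac{40}{891}\fp{\lambda(U+V)-\nu(U-V)-2\mu V}\,.
\end{equation}
By \eqref{rules}, \eqref{l0} and an integration by parts, the first term is $\frac5{162}\fp{UJ}$. By \eqref{solmu}, the last bracket is
\begin{equation}
-\tfrac17\fp{8\nu(U-V)+\chi(6U+8V)+(4U+3V)(U+V)}=-\tfrac17\fp Z\,.
\end{equation}
Here we integrated $D\psi$ by parts and used $(fD+8-4x)(U-V)+x(3U+4V)=2f(U-J)$. In both integrations, the boundary terms vanish on the horizon and have no $R^0$ part.

The second contribution is $2\omega(\bar h,h^{[11]})$, where $\bar h$ and $h^{[11]}$ are the parts of $h$ of weight 0 and 11. For later use, we evaluate it for any smooth static background with our symmetries. Label the spatial AdS directions by $A$ and the sphere directions by $S$. In terms of the sectional curvatures at the centre, $\bar h^\tau{}_\tau$ has $\ell=2$ part $2e_1r^2Y$ and $\bar h^a{}_b$ has tensor part $2e_2r^2Q^a{}_b$, with
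\begin{equation}
e_1=\tfrac12(K_{\tau A}-K_{\tau S})\,,\qquad e_2=-\tfrac1{84}(K_{AA}+K_{SS}-2K_{AS})\,.
\end{equation}

The scalar part of $h^{[11]}$ has $\nu=-7\lambda=-7\mu=qr^{-9}$. This is a Newtonian field on flat space, whose only Einstein tensor component is the distribution $-\frac87\kappa\nabla^2(\nu Y)$ along $\tau\tau$. Its contraction with the constant Einstein tensor of $\bar h$ averages to zero on $S^8$. Green's identity then reduces $\omega$ to the Wronskian $r^8(r^2\partial_rr^{-9}-r^{-9}\partial_rr^2)=-11$. The tensor part has the action of a free scalar and gives the same Wronskian. Together,
\begin{equation}\label{tidal}
\omega(\bar h,h^{[11]})=-11\kappa\Big(\frac{16}7\cdot\frac{40}{891}\,q\,e_1+2\cdot\frac{280}{11}\cdot\frac\eta7\,e_2\Big)=-\kappa\Big(\frac{640}{567}\,q\,e_1+80\,\eta\,e_2\Big).
\end{equation}
For $\ads$ we have $e_1=-\kappa/8$ and $e_2=0$. Adding the two contributions gives $32\beta\epsilon^4=\kappa^2(-4I+\frac{160}{567}q)$, which is \eqref{beta}. The remaining terms have weight 13 or come from the error in \eqref{EH}. They are of relative order $\epsilon^6$ and $\epsilon^7$, respectively.

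\section{Scalar Expectation Values}
The expectation value of $\mathcal O_n$ is minus the change in energy, at fixed $S$, per unit constant source and unit boundary volume. We compute this change from \eqref{key}.

We need two standard results, stated for $L=1$. Let $\mathcal Y_n=c_{i_1\ldots i_n}\hat x^{i_1}\cdots\hat x^{i_n}$ be the harmonic on $\mathrm S^5$, with $c\cdot c=1$. First, the mode dual to $\mathcal O_n$ has metric components \cite{KRvN,LMRS}
\begin{equation}\label{mode}
\delta g_{\mu\nu}=\frac{4\nabla_\mu\nabla_\nu s-2n(n-1)s\,g_{\mu\nu}}{n+1}\,\mathcal Y_n\,,\qquad\delta g_{\alpha\beta}=2ns\,\mathcal Y_n\,g_{\alpha\beta}\,,\qquad\Box s=n(n-4)s\,,
\end{equation}
along $\mathrm{AdS}_5$ and $\mathrm S^5$. Second, inserting the unit-normalised operator produces $s=2^{n/2-2}(n+1)\mathcal K/(N\sqrt n)$, where $\mathcal K=z^n/(z^2+|\vec x|^2)^n$ in Poincar\'e coordinates \cite{BCFM,HHL}.

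At the centre of global AdS, $\mathcal K=(2\cosh\tau)^{-n}$, whose time integral is $\Gamma(n/2)^2/2\Gamma(n)$. At the position of the black hole, $\mathcal Y_n^2=2^{-n}(n+2)(n+3)/6$, and we choose $\mathcal Y_n>0$. A unit source therefore gives, at this point,
\begin{equation}\label{u}
u\equiv\frac{n(n-1)}{n+1}\,s\,\mathcal Y_n=\frac1{8N}\sqrt{\frac{n(n+2)(n+3)}6}\;\frac{\Gamma(n/2)^2}{\Gamma(n-1)}\,.
\end{equation}

At small distances $d_A$ and $d_S$ from this point, $s\propto1+n(n-4)d_A^2/8$ and $\mathcal Y_n\propto1-n(n+4)d_S^2/10$. Equation \eqref{mode} then gives $\delta\ln\sqrt{g_{\tau\tau}}=-u$ and, in units of $u/L^2$,
\begin{gather}
\delta K_{\tau A}=\frac{n^2-4n-8}4\,,\qquad\delta K_{\tau S}=-\frac{n(n+4)}5\,,\qquad\delta K_{AA}=\frac{n^2-4n-4}2\,,\nonumber\\
\delta K_{AS}=-\frac{n(7n+4)}{20}\,,\qquad\delta K_{SS}=\frac{2(n+1)(n+5)}5\,.
\end{gather}
Each of the three Ricci equations \eqref{eom} at the centre yields the same change in the local flux density, $\delta\ln B=(n+1)u$.

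Up to a gauge transformation, the mode is thus a sum of four pieces. The first is a rescaling of time, and the second is a change of $B$ within the $\ads$ family. The third is a vacuum tidal field with
\begin{equation}
\delta e_1=\frac{9n(n+4)}{40}\frac u{L^2}\,,\qquad\delta e_2=-\frac{n(2n+1)}{105}\frac u{L^2}\,.
\end{equation}
The fourth is a remainder with $\delta g=O(r^4)$ and $\delta C=O(r^7)$. By the list of weights above, it contributes to \eqref{key} only at weight 13 or more. Using \eqref{tidal},
\begin{equation}
\frac{\delta\mathcal M}u=-\mathcal M+(n+1)\big(16\alpha\epsilon^2+32\beta\epsilon^4\big)-\frac{64}{63}n\big[(n+4)q-3(2n+1)\eta\big]\epsilon^4=-8\mathcal F_n\,.
\end{equation}
Together with \eqref{u}, this gives \eqref{vev}. Mixing with multi-trace operators is quadratic in the condensates, so it first matters at relative order $\epsilon^7$.

As a check of the normalisation, replace the black hole by a null geodesic with $EL=p$, on a great circle where $\mathcal Y_n$ is constant. Then \eqref{mode} gives $\delta E/E=-2n^2s\mathcal Y_n/(n+1)$. For even $n$ this yields $\langle\mathcal O_n\rangle=(p\sqrt n/N)\,2^{n/2}\mathcal Y_n/\binom n{n/2}$, which is the protected three-point coefficient of \cite{LMRS}.

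\section{Evaluation of the Constants}
With $t=1/r$, each of our four integrands has the form $r^4\big[a_0+a_7t^7+a_9kt^9+t^{14}P(t)\big]$, where $P$ is analytic on $[0,1]$. Its finite part is
\begin{equation}
-\frac{a_0}{11}-\frac{a_7}4-\frac{a_9k}2+\int_0^1t^2P(t)\,\dd t\,.
\end{equation}
We evaluated the last integral by hand with the six-point Gauss-Legendre rule. Table~\ref{tab:quad} lists the inputs. The functions were summed from their series at infinity for the first five nodes, and from their series in $f$ for the last. At infinity, the coefficients of $\varphi=\sum\varphi_mr^m$ obey
\begin{equation}
(m-2)(m+9)\varphi_m=(m+7)^2\varphi_{m+7}+(V-U)_m\,,\qquad\varphi_2=0\,,\qquad\varphi_{-9}=\eta\,.
\end{equation}
Matching to the series in $f$ gives $\varphi(1)\approx-0.05968$.

\begin{table}[ht]
\begin{tabular}{cc|cccc|cccc}
$t$&$W$&$v$&$w$&$r^5\varphi$&$\psi/r^2$&$\Pi(U-V)$&$\varphi(U-V)$&$UJ$&$Z$\\\hline
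0.033765&0.000098&1.00000&1.00000&$-0.14272$&0.50000&$-1.24857$&0.57053&$-1.95726$&21.409\\
0.169395&0.005176&1.00000&1.00000&$-0.13943$&0.50000&$-1.21444$&0.54905&$-1.91099$&20.932\\
0.380690&0.033906&1.00114&0.99958&$-0.12606$&0.50013&$-1.07922$&0.46490&$-1.71855$&19.026\\
0.619310&0.089733&1.02963&0.99105&$-0.10174$&0.50358&$-0.84214$&0.32693&$-1.34201$&15.887\\
0.830605&0.124445&1.19033&0.95672&$-0.07740$&0.52243&$-0.60650$&0.21318&$-0.93074$&14.022\\
0.966235&0.079975&1.47308&0.91484&$-0.06298$&0.55206&$-0.46448$&0.15949&$-0.68338$&14.657\\\hline
\multicolumn{6}{r|}{$a_0$}&0&0&1&0\\
\multicolumn{6}{r|}{$a_7$}&$-4$&0&$-17/14$&$-13$\\
\multicolumn{6}{r|}{$a_9$}&$-18/5$&0&$-7/5$&$-54/5$\\\hline
\multicolumn{6}{r|}{finite part}&$-0.31414$&0.08728&$-0.56774$&5.099
\end{tabular}
\caption{Quadrature data. $W$ is the Gauss weight times $t^2$. The last four columns give $P(t)$ for the integrand named at the top.}\label{tab:quad}
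\end{table}

We have no rigorous bound on the quadrature error, but two checks indicate its size. First, matching both $\varphi$ and $D\varphi$ between the two series at $f=1/2$ determines $\eta$ without any quadrature. It gives $-0.028559$, against $-0.028558$ from the table. Second, \eqref{sol0} and \eqref{l0} imply $\mathrm{f.p.}\int_1^\infty rw^2\dd r=\frac{81}{175}k-\frac4{35}v_h^2\approx-0.563345$. The six-point rule reproduces this value to within $10^{-5}$.

\end{document}
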